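\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\per}{\operatorname{per}}
\allowdisplaybreaks

\begin{document}

\title[Limit cycles and the permanent]{Hilbert numbers, non-linear regularizations and the complexity of the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the growth of the number of limit cycles in three planar problems: polynomial vector fields of degree $n$, non-linear regularizations of degree $n$ of a piecewise linear center with a fixed transition function, and hyperbolic polycycles in generic $n$-parameter families. We prove that in each of them the displacement function can imitate any arithmetic formula in real powers of the variable, with $n$ polynomial in the size of the formula. As a consequence, a subexponential upper bound in any one of the three problems would imply that the permanent has no formulas of polynomial size, and a quasi-polynomial bound would imply Valiant's conjecture $\mathrm{VP}\neq\mathrm{VNP}$. The same construction shows, unconditionally, that hyperbolic polycycles produce at least $n^{1+c}$ cycles in an open set of $n$-parameter families, for some $c>0$.
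\end{abstract}

\maketitle

\section{Introduction and statement of the problem}

A planar piecewise smooth vector field (PSVF for short) can have far fewer limit cycles than its regularizations. A piecewise linear vector field with one switching line has at most three crossing limit cycles. This was recently proved by Xu and Yu \cite{XY}, after the bound eight obtained in \cite{CFN}. On the other hand, De Maesschalck, Huzak and Perez \cite{DHP} showed that a non-linear regularization of a piecewise linear center can have any prescribed number of canard limit cycles. Related results for linear regularizations are given in \cite{HK,HP}. In these papers the transition function becomes more complicated as the number of cycles increases. If the transition function is fixed, the natural question is how the number of cycles grows with the degree of the regularization.

This is a version of the second part of Hilbert's 16th problem, which concerns the supremum $H(n)$ of the number of limit cycles of planar polynomial vector fields of degree at most $n$. A proof that $H(n)$ is finite appears in the preprint \cite{OAI}, and this puts the rate of growth in the foreground. Smale \cite[Problem 13]{Smale} asked for a polynomial upper bound. The lower bound of order $n^2\log n$ due to Christopher and Lloyd \cite{CL} was improved to $n^2\log^2n$ in \cite{QS}, to $n^{2.22}$ in \cite{LQS}, and to $n^4$ by Lundberg \cite{Lun}.

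Explicit upper bounds are available in a local form of the problem. Ilyashenko and Yakovenko \cite{IY} proved that an elementary polycycle in a generic $n$-parameter family produces a number of limit cycles that is bounded in terms of $n$, and Kaloshin \cite{Kal} obtained the bound $2^{25n^2}$. Both proofs rest on Khovanskii's theory \cite{Kho}, whose estimates are exponential. The lower bounds for this problem that we know from the literature are linear in $n$.

Our goal is to explain what it would take to obtain a less than exponential upper bound in any of these three problems. We prove that \emph{such a bound would settle a central open problem of algebraic complexity theory}. For the Hilbert numbers, Theorem \ref{thm-barrier} below gives the following alternative:
\begin{quote}
either $H(n)\geq\exp(n^{c})$ for some $c>0$ and all large $n$, or the permanent cannot be computed by arithmetic formulas of polynomial size.
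\end{quote}
A quasi-polynomial bound $H(n)\le \exp((\log n)^{C})$ would give more, namely Valiant's conjecture $\mathrm{VP}\neq\mathrm{VNP}$, the algebraic counterpart of $\mathrm{P}\neq\mathrm{NP}$ \cite{Val,Bur}.

We stress that we do not decide the alternative, and that we obtain no new unconditional bound for $H(n)$. Since the permanent is believed to be hard, the theorem should be read as an obstruction to proving upper bounds. For polycycles the method does give an unconditional result, a lower bound $n^{1+c}$ (Theorem \ref{thm-polycycle}).

We first describe the mechanism in an example. The passage near the linear saddle $\dot\xi=\xi$, $\dot\eta=-r\eta$ is the power map $x\mapsto x^r$. The exponent is a coefficient of the vector field, so it can be chosen freely without changing the degree. Composing such passages with translations, we obtain for instance
\[
A(x)=(\sqrt{x}+\delta)^2,\qquad B(x)=x+\delta .
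\]
Both maps are $O(\delta)$-close to the identity. In their commutator the first order terms cancel and a new function appears:
\[
A\circ B\circ A^{-1}\circ B^{-1}(x)=x+\frac{\delta^2}{\sqrt x}+O(\delta^3).
\]
In general, composition adds the leading terms of two maps near the identity, and the commutator takes their Lie bracket. We show that three brackets are enough to multiply. Hence any arithmetic formula in powers of $x$ is the leading term of a displacement function, and its sign changes give limit cycles (Theorem \ref{thm-simulation}). A small formula for the permanent would yield a small formula for a truncated theta function, which has exponentially many sign changes.

Several of these ideas have a history. That a bound on the number of roots of easily computed polynomials can imply the hardness of the permanent is due to B\"urgisser \cite{Bur09}, following Shub and Smale \cite{SS}, and for real roots to Koiran \cite{Koi}. Polynomials whose Newton polygon follows a parabola are used for this purpose in \cite{KPTT,HY}, and the link with parametric shortest paths is studied in \cite{HY}. Evaluating formulas by commutators is the device of Ben-Or and Cleve \cite{BC}, who work with $3\times3$ matrices. Compositions of translated power maps are the leading part of the return map near hyperbolic polycycles \cite{Mou}, and they also govern canard cycles with several breaking mechanisms \cite{MR,DMDR,Pan}. Concentrating a perturbation by slowing down the rotation of a center is a technique of \cite{GPT,DMT,Lun}. The contribution of this paper is the evaluation of formulas by return maps of planar flows, and its consequences.

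The paper is organized as follows. Section \ref{sec-prelim} contains the definitions, the quoted results and the statements of Theorems \ref{thm-barrier}, \ref{thm-simulation} and \ref{thm-polycycle}. In Section \ref{sec-chains} we evaluate formulas by compositions of affine and power maps. In Section \ref{sec-cycles} we turn such compositions into limit cycles and prove Theorem \ref{thm-simulation}. Theorems \ref{thm-barrier} and \ref{thm-polycycle} are proved in Sections \ref{sec-barrier} and \ref{sec-superlinear}, respectively. Throughout, smooth means $C^\infty$.

\section{Preliminary definitions and results}\label{sec-prelim}

We say that a real function $f$ \emph{changes sign $K$ times} if there are points $x_0<\dots<x_K$ such that $f(x_{i-1})f(x_i)<0$ for $i=1,\dots,K$. This property survives any perturbation of $f$ that is small at these points.

\subsection{Polynomial vector fields, regularizations and polycycles}

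We consider three counting functions with values in $\{0,1,2,\dots\}\cup\{\infty\}$. The first one is the Hilbert number $H(n)$.

For the second one, we take the piecewise linear center studied in \cite{DHP},
\begin{equation}\label{eq-center}
Z(x,y)=\begin{cases}X(x,y)=(y-1,\,-1),& x>0,\\ Y(x,y)=(y-1,\,1),& x<0.\end{cases}
\end{equation}
A \emph{continuous combination} associated with $Z$ is a family of planar vector fields $\widetilde Z_\mu(\lambda,x,y)$ that equals $X$ for $\lambda=1$ and $Y$ for $\lambda=-1$. A \emph{monotonic transition function} is a smooth function $\varphi:\R\to\R$ with $\varphi(t)=\operatorname{sgn}t$ for $|t|\ge1$ and $\varphi'(t)>0$ for $|t|<1$. The corresponding \emph{non-linear regularization} \cite{NJ} is
\[
\widetilde Z^\varphi_{\varepsilon,\mu}(x,y)=\widetilde Z_\mu\big(\varphi(x/\varepsilon),x,y\big).
\]
Fix $\varphi$. We denote by $R_\varphi(n)$ the supremum of the integers $K$ with the following property. There are a continuous combination $\widetilde Z_\mu$, polynomial in all variables and of degree at most $n$ in $(\lambda,x,y)$, and a continuous function $\mu(\varepsilon)$, $\varepsilon\geq0$, such that $\widetilde Z^\varphi_{\varepsilon,\mu(\varepsilon)}$ has at least $K$ limit cycles for every small $\varepsilon>0$.

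For the third one, we consider smooth families $(X_\mu)_{\mu\in\R^n}$ of planar vector fields, with the topology of $C^\infty$ convergence on compact sets. A polycycle is \emph{hyperbolic} if its singularities are hyperbolic saddles. A polycycle $\Gamma$ of $X_{\mu_0}$ \emph{produces $K$ cycles} if, along some sequence $\mu\to\mu_0$, the vector field $X_\mu$ has $K$ periodic orbits that tend to $\Gamma$ in the Hausdorff sense. We denote by $E(n)$ the supremum of the integers $K$ for which every family in some nonempty open set has a hyperbolic polycycle producing $K$ cycles. An open set contains generic families, and in these the periodic orbits are isolated. Thus $E(n)$ is at most the elementary bifurcation number of \cite{IY}, and $E(n)\le2^{25n^2}$ by \cite{Kal}.

All three functions are nondecreasing. For $E$ this follows by restricting an $(n+1)$-parameter family to $\mu_{n+1}=0$. From now on,
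\[
\text{$\N$ denotes any one of the functions $H$, $R_\varphi$, $E$.}
\]

\subsection{Formulas and circuits}

An \emph{arithmetic formula} is a binary tree whose leaves are variables or complex constants and whose inner nodes are labelled $+$ or $\times$. Its \emph{size} is the number of leaves, and its \emph{depth} is the length of a longest path from the root to a leaf. An \emph{arithmetic circuit} is defined in the same way, except that intermediate results may be reused, and its size is the number of nodes. See \cite{Bur} for background.

For a polynomial $g$, let $L(g)$ be the least $s$ such that $g$ is a pointwise limit of polynomials computed by formulas of size at most $s$. It does not exceed the size of the smallest formula for $g$. Hence a lower bound for $L(g)$ is also a lower bound for the formula size.

Let $\det_m$ be the determinant of an $m\times m$ matrix of variables $(z_{ij})$, and let $\per_m=\sum_{\sigma\in S_m}\prod_iz_{i\sigma(i)}$ be its permanent. Valiant's conjecture $\mathrm{VP}\neq\mathrm{VNP}$ (over $\C$) is equivalent to the statement that $\per_m$ has no circuits of size polynomial in $m$. It is an open problem to exclude even formulas of polynomial size, both for $\per_m$ and for $\det_m$.

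We use the following known results. Here and below, $C$ and $c$ denote positive absolute constants that may change from line to line.

\begin{itemize}
\item[\textbf{(F1)}] (Brent \cite{Bre}.) A polynomial with a formula of size $s$ has a formula of depth at most $C\log(2s)$.

\item[\textbf{(F2)}] (Valiant, Skyum, Berkowitz and Rackoff \cite{VSBR}.) A polynomial of degree at most $d$ with a circuit of size $s$ has a formula of size at most $(2sd)^{C\log(2d)}$.

\item[\textbf{(F3)}] (Valiant \cite{Val}; see \cite[Chapter 2]{Bur}.) If $\Psi(z,b_1,\dots,b_j)$ has a formula of size $s$, then $\sum_{b\in\{0,1\}^j}\Psi(z,b)$ is the permanent of a matrix of order at most $C(s+j)$ whose entries are constants or variables $z_i$.

\item[\textbf{(F4)}] (Carstensen \cite{Car}; Mulmuley and Shah \cite{MS}.) For each large $m$ there is an acyclic directed graph with at most $m$ vertices, among them a source and a sink, and with edge lengths $a_et+b_e$, such that the length of a shortest path from source to sink, as a function of $t$, has at least $m^{c\log m}$ breakpoints.

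\item[\textbf{(F5)}] (Wiernik and Sharir \cite{WS}.) There are configurations of $N$ non-vertical segments in the plane, no two of which overlap, whose lower envelope passes from one segment to another at least $cN\alpha(N)$ times. Here $\alpha$ is the inverse Ackermann function. We only use that $\alpha(N)\to\infty$.
\end{itemize}

\subsection{Statement of results}

Our main result relates the three counting functions to the permanent and the determinant.

\begin{mtheorem}\label{thm-barrier}
Let $\N$ be one of $H$, $R_\varphi$, $E$. There are an integer $C\ge1$ and a number $c>0$ such that, for all large $m$,
\begin{equation}\label{eq-main}
\N\big((2L(\per_m))^{C}\big)\ \ge\ 2^{c\sqrt m}.
\end{equation}
Moreover, the following statements hold.
\begin{itemize}
\item[\textbf{(a)}] If $\displaystyle\liminf_{n\to\infty}\frac{\log\log\N(n)}{\log n}=0$, then $L(\per_m)$ is not bounded by a polynomial in $m$.
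\item[\textbf{(b)}] If $\displaystyle\liminf_{n\to\infty}\frac{\log\log\N(n)}{\sqrt{\log n}}=0$, then $\mathrm{VP}\neq\mathrm{VNP}$.
\item[\textbf{(c)}] If $\displaystyle\liminf_{n\to\infty}\frac{\log\N(n)}{(\log n)^2}=0$, then $L(\det_m)$ is not bounded by a polynomial in $m$.
\end{itemize}
\end{mtheorem}

Item (a) covers every bound of the form $\exp(n^{o(1)})$, and item (b) covers every quasi-polynomial bound. In each item it is enough to have the bound along a sequence of values of $n$.

A \emph{monomial} is a function $x\mapsto ax^r$ on $(0,\infty)$, with $a\in\C$ and $r\in\R$. Theorem \ref{thm-barrier} rests on the following criterion for the existence of limit cycles.

\begin{mtheorem}\label{thm-simulation}
There is an integer $C\geq 1$ with the following property. Let $g$ be a polynomial with $L(g)\le s$, and let $f(x)$ be obtained from $g$ by substituting a monomial for each variable. If $\operatorname{Re}f$ changes sign $K$ times on $(0,\infty)$, then
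\[
\N\big((2s)^C\big)\ge K\qquad\text{for }\N=H,\ R_\varphi,\ E.
\]
In the case of $H$, the $K$ limit cycles are hyperbolic and they all surround the only singular point of the vector field.
\end{mtheorem}

The essential point is that the degree $(2s)^C$ depends neither on the exponents of the monomials nor on $K$. Our last result needs no hypothesis.

\begin{mtheorem}\label{thm-polycycle}
There is $c>0$ such that $E(n)\ge n^{1+c}$ for all large $n$. In particular, the number of limit cycles produced by a hyperbolic polycycle in a generic $n$-parameter family admits no upper bound that is linear in $n$.
\end{mtheorem}

The constant $c$ given by our proof is extremely small.

\section{Chains of transition maps}\label{sec-chains}

\subsection{Chains and their leading terms}

An \emph{elementary map} is either an affine map $x\mapsto ax+b$ with $a>0$, defined on $\R$, or a power map $x\mapsto x^r$ with $r>0$, defined on $(0,\infty)$. A \emph{chain of length $\ell$} is a composition of $\ell$ elementary maps. It is \emph{defined on} an interval if, starting from that interval, every power map receives only positive arguments. A chain is analytic and has positive derivative. Its inverse is a chain of the same length, defined on the image.

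Let $I\subset(0,\infty)$ be an open interval and let $\ell\geq1$. We denote by $\V_\ell(I)$ the set of smooth real functions $f$ on $I$ with the following property. For every compact interval $J\subset I$, every integer $k\ge0$ and every $\eta>0$, there is $\delta_0>0$ such that, for each $0<|\delta|<\delta_0$, some chain $W$ of length at most $\ell$ is defined on $J$ and satisfies
\begin{equation}\label{eq-def-V}
W=\id+\delta\widetilde f,\qquad \|\widetilde f-f\|_{C^k(J)}<\eta .
\end{equation}
We write $\V_\ell=\V_\ell((0,\infty))$. The restriction to $I$ of a function in $\V_\ell$ belongs to $\V_\ell(I)$.

\begin{remark}\label{rem-closed}
{\rm These sets are closed in the following sense. Suppose that for all $J$, $k$, $\eta$ as above there are an open interval $I'\supset J$ and a function $g\in\V_\ell(I')$ with $\|f-g\|_{C^k(J)}<\eta$. Then $f\in\V_\ell(I)$, by the triangle inequality.}
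\end{remark}

We use the notation $[f,g]=f'g-fg'$.

\begin{lemma}\label{lem-basic}
Let $f\in\V_\ell(I)$ and $g\in\V_m(I)$.
\begin{itemize}
\item[\textbf{(a)}] We have $af\in\V_\ell(I)$ for all $a\in\R$, and $f+g\in\V_{\ell+m}(I)$.
\item[\textbf{(b)}] We have $[f,g]\in\V_{2\ell+2m}(I)$.
\item[\textbf{(c)}] Let $T$ be a chain of length at most $q$, defined on an open interval $I_0\subset(0,\infty)$, with $T(I_0)\subset I$. Then $(f\circ T)/T'\in\V_{\ell+2q}(I_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $J$ and $k$. Let $J'\subset I$ be a compact interval whose interior contains $J$ (in item (c), $T(J)$). We take chains
\[
A=\id+\delta_1\widetilde f,\qquad B=\id+\delta_2\widetilde g
\]
as in \eqref{eq-def-V}, with errors smaller than $\eta\le1$ in $C^{k+2}(J')$. For small $\delta_1,\delta_2$, all compositions below are defined on a fixed neighborhood of $J$. The remainders are measured in the $C^k$ norm on that neighborhood, with constants independent of $\eta$, $\delta_1$ and $\delta_2$.

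\textbf{Item (a).} For $af$ with $a\ne0$, take $\delta_1=a\delta$. For $a=0$, take the identity. For the sum, take $\delta_1=\delta_2=\delta$. Then
\[
A\circ B=\id+\delta\big(\widetilde g+\widetilde f\circ B\big)=\id+\delta\big(f+g+O(\eta)+O(\delta)\big).
\]

\textbf{Item (b).} Take $\delta_1=|\delta|^{1/2}$ and $\delta_2=\delta/\delta_1$. By Taylor's formula,
\begin{align*}
A\circ B-B\circ A&=\delta_1\big(\widetilde f\circ B-\widetilde f\big)-\delta_2\big(\widetilde g\circ A-\widetilde g\big)\\
&=\delta\big([f,g]+O(\eta)+O(\delta_1)\big).
\end{align*}
The chain $W=A\circ B\circ A^{-1}\circ B^{-1}$ has length at most $2\ell+2m$, and
\[
W-\id=(A\circ B-B\circ A)\circ(B\circ A)^{-1}.
\]
Since $(B\circ A)^{-1}=\id+O(\delta_1)$, the statement follows.

\textbf{Item (c).} With $\delta_1=\delta$ we have
\[
T^{-1}\circ A\circ T=T^{-1}\circ\big(T+\delta\,\widetilde f\circ T\big)=\id+\delta\Big(\frac{f\circ T}{T'}+O(\eta)+O(\delta)\Big).\qedhere
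\]
\end{proof}

\subsection{Monomials, products and exponentials}

\begin{lemma}\label{lem-monomial}
Affine functions belong to $\V_1$, and $ax^r\in\V_6$ for all $a,r\in\R$.
\end{lemma}

\begin{proof}
The map $x\mapsto x+\delta(a+bx)$ is elementary for small $\delta$, which gives the first statement. For $b>0$, the chain
\[
(x+b)^{1+\delta}-b=x+\delta(x+b)\log(x+b)+O(\delta^2)
\]
shows that $(x+b)\log(x+b)\in\V_3$. By Lemma \ref{lem-basic}(a),
\[
2b\big((x+b)\log(x+b)-b\log b-(1+\log b)x\big)\in\V_4 .
\]
This function vanishes at $0$ together with its derivative, and its second derivative is $2b/(x+b)$. So it tends to $x^2$ as $b\to\infty$, with all derivatives on compact sets. Remark \ref{rem-closed} gives $x^2\in\V_4$.

Now apply Lemma \ref{lem-basic}(c) with $T(x)=x^\rho$, $\rho>0$, to the functions $1$ and $x^2$. We obtain $x^{1-\rho}\in\V_3$ and $x^{1+\rho}\in\V_6$. Together with $x\in\V_1$, this covers all exponents.
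\end{proof}

The next lemma is the key step. We attach two opposite large powers of $x$ to the factors, so that the bracket is dominated by the derivatives of these powers.

\begin{lemma}\label{lem-product}
If $f\in\V_\ell(I)$ and $g\in\V_m(I)$, then $fg\in\V_{4\ell+4m+48}(I)$.
\end{lemma}

\begin{proof}
For $p>3$ put
\[
f_p=f-\frac{xf'}{p},\qquad g_p=g+\frac{xg'}{p-3}.
\]
Then $[f,x^p]=-p\,x^{p-1}f_p$ and $[g,x^{3-p}]=(p-3)x^{2-p}g_p$. By Lemmas \ref{lem-basic} and \ref{lem-monomial},
\[
x^{p-1}f_p\in\V_{2\ell+12}(I),\qquad x^{2-p}g_p\in\V_{2m+12}(I).
\]
Taking one more bracket, we see that $\V_{4\ell+4m+48}(I)$ contains
\[
\frac{\big[x^{p-1}f_p,\;x^{2-p}g_p\big]}{2p-3}=f_pg_p+\frac{x\,[f_p,g_p]}{2p-3}.
\]
As $p\to\infty$, the right hand side tends to $fg$ with all derivatives on compact sets. We conclude by Remark \ref{rem-closed}.
\end{proof}

The following lemma is needed only for Theorem \ref{thm-polycycle}.

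\begin{lemma}\label{lem-exp}
If $f\in\V_\ell$, then $e^f\in\V_{32\ell+512}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-product}, $xf\in\V_q$ with $q=4\ell+52$. Fix $J$ and $k$. Let $J'\subset(0,\infty)$ be a compact interval whose interior $I_0$ contains $J$. There are a sequence $p\to\infty$ and chains $T_p=\id+h_p/p$ of length at most $q$, defined on $J'$, such that $h_p\to xf$ in $C^{k+1}(J')$. For large $p$ we have $T_p>0$ on $J'$.

Lemma \ref{lem-basic}(c), applied to $x^p\in\V_6$, gives $(T_p)^p/T_p'\in\V_{2q+6}(I_0)$. Multiplying by $x^{-p}$ with Lemma \ref{lem-product}, we obtain
\[
\Big(1+\frac{h_p}{px}\Big)^{p}\Big(1+\frac{h_p'}{p}\Big)^{-1}\in\V_{8q+96}(I_0).
\]
This function tends to $e^f$ in $C^k(J)$, and $8q+96=32\ell+512$. We conclude by Remark \ref{rem-closed}.
\end{proof}

\subsection{Evaluation of formulas}

\begin{proposition}\label{prop-formula}
Let $f(x)$ be obtained from a formula of depth at most $d$ by substituting a monomial for each variable. Then $\operatorname{Re}f$ and $\operatorname{Im}f$ belong to $\V_{\ell_d}$, where $\ell_d=13\cdot16^d-7$.
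\end{proposition}

\begin{proof}
We use induction on $d$. Constants are monomials, so the case $d=0$ is Lemma \ref{lem-monomial}. For the inductive step, write $f=f_1+f_2$ or $f=f_1f_2$, where the real and imaginary parts of $f_1$ and $f_2$ belong to $\V_{\ell_d}$.

In the first case, $\operatorname{Re}f,\operatorname{Im}f\in\V_{2\ell_d}$. In the second case, each of $\operatorname{Re}f$ and $\operatorname{Im}f$ is a sum or a difference of two real products. By Lemmas \ref{lem-basic}(a) and \ref{lem-product}, it belongs to $\V_{16\ell_d+96}$. Finally, $16\ell_d+96\le\ell_{d+1}$.
\end{proof}

\section{Limit cycles produced by a chain}\label{sec-cycles}

In this section we fix a chain $W$ of length $\ell\geq1$, defined on a compact interval $J$, such that $W-\id$ changes sign $K$ times on $J$. The parameters of $W$ may have widely different sizes. This causes no difficulty, because all further limits are taken with $W$ fixed.

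\subsection{Polynomial vector fields}

We first replace the power maps by flows. By a \emph{cubic flow map} we mean the time-one map of an equation $\dot x=X(x)$, where $X$ is a real polynomial of degree at most three. The inverse of a cubic flow map is again one. Every increasing affine map is a cubic flow map, with $X$ affine.

\begin{lemma}\label{lem-cubic}
The chain $W$ is a uniform limit on $J$ of compositions of at most $6\ell$ cubic flow maps.
\end{lemma}

\begin{proof}
It suffices to approximate $u\mapsto u^r$, uniformly on compact subsets of $(0,\infty)$, by compositions of six cubic flow maps. Consider
\[
\dot w=w(1-w)\big(1+(r-1)w\big).
\]
The right hand side is positive on $(0,1)$. A primitive $\tau$ of its reciprocal satisfies
\begin{align*}
\tau(w)&=\log w+c_0+o(1) &&\text{as } w\to0,\\
\tau(w)&=-\tfrac1r\log(1-w)+c_1+o(1) &&\text{as } w\to1,
\end{align*}
for some constants $c_0,c_1$. For small $\delta>0$, let $\psi_\delta$ be the flow at time $(1+\frac1r)\log\frac1\delta+c_1-c_0$. It is a cubic flow map, since the time can be absorbed in the equation. Uniformly for $u$ in compact subsets of $(0,\infty)$,
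\[
\tau\big(\psi_\delta(\delta u)\big)=\log u+\tfrac1r\log\tfrac1\delta+c_1+o(1).
\]
Hence $\psi_\delta(\delta u)\to1$, and the expansion of $\tau$ at $1$ gives
\[
M_{r,\delta}(u):=\frac{\psi_\delta(\delta u)-1}{\delta}\longrightarrow-u^{-r}\qquad(\delta\to0).
\]
The map $M_{r,\delta}$ is a composition of three cubic flow maps, and it is an increasing bijection from $(0,1/\delta)$ onto $(-1/\delta,0)$. In particular, $M_{1,\delta}^{-1}(v)\to-1/v$ uniformly on compact subsets of $(-\infty,0)$. Therefore $M_{1,\delta}^{-1}\circ M_{r,\delta}(u)\to u^r$.
\end{proof}

\begin{proposition}\label{prop-polynomial}
There is a planar polynomial vector field of degree at most $12\ell+5$ that has exactly one singular point and at least $K$ hyperbolic limit cycles surrounding it.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-cubic}, there are polynomials $X_1,\dots,X_N$ of degree at most three, with $N\le6\ell$, whose time-one maps $\psi_1,\dots,\psi_N$ have the following property. The map $V=\psi_N\circ\dots\circ\psi_1$ is defined on $J$, and $V-\id$ changes sign $K$ times on $J$. Let $\Lambda$ be a compact interval whose interior contains all the trajectories used in forming $V$ on $J$. Choose $s_0$ such that $x+s_0>0$ on $\Lambda$.

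\emph{Step 1: an Abel equation.} For $0<\rho<1$, consider the Poisson kernels
\[
p_j(\theta)=\frac{1-\rho^2}{2\pi\big(1-2\rho\cos(\theta-\theta_j)+\rho^2\big)},\qquad \theta_j=\frac{(2j-1)\pi}{N},
\]
and the equation
\begin{equation}\label{eq-abel}
\frac{dx}{d\theta}=\sum_{j=1}^Np_j(\theta)X_j(x)+\kappa\,(x+s_0).
\end{equation}
Let $P_{\rho,\kappa}$ be its transition map from $\theta=0$ to $\theta=2\pi$. We claim that $P_{\rho,0}\to V$ uniformly on $J$ as $\rho\to1$, and that the corresponding solutions stay in the interior of $\Lambda$.

Put $I_j=[2\pi(j-1)/N,\,2\pi j/N]$. As $\rho\to1$, the integral of $p_j$ over $I_j$ tends to $1$ from below, and the integrals of the other kernels over $I_j$ tend to $0$. On $I_j$, compare a solution $x(\theta)$ of \eqref{eq-abel}, for $\kappa=0$, with the solution $z(\theta)$ of $z'=p_jX_j(z)$ that starts at $\psi_{j-1}\circ\dots\circ\psi_1(x(0))$. The latter is a reparametrized part of one of the trajectories used in forming $V$. Let $M$ bound all $|X_i|$ and $|X_i'|$ on $\Lambda$. As long as $x(\theta)\in\Lambda$,
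\[
|x'-z'|\le Mp_j\,|x-z|+M\sum_{i\ne j}p_i .
\]
By Gronwall's inequality, $|x-z|$ is bounded on $I_j$ by $e^M$ times the sum of its initial value and a term that tends to $0$. The claim follows by induction on $j$.

Fix $\rho$ so close to $1$ that $P_{\rho,0}-\id$ changes sign $K$ times on $J$. The same then holds for $P_{\rho,\kappa}-\id$ when $\kappa$ is small. Since $x+s_0>0$ along the solutions, the variational equation gives $\partial_\kappa P_{\rho,\kappa}>0$. So the set $\{(x,\kappa):P_{\rho,\kappa}(x)=x\}$ is a smooth curve. By Sard's theorem we can choose a small $\kappa$ that is a regular value of the projection of this curve to the $\kappa$-axis. Then $P=P_{\rho,\kappa}$ has at least $K$ fixed points in $J$ at which $P'\ne1$.

\emph{Step 2: passage to the plane.} Write $u+iv=\sqrt s\,e^{i\vartheta}$ and define
\[
q_j(u,v)=(1+\rho^2)(u^2+v^2)-2\rho\operatorname{Re}\big(e^{-i\theta_j}(u+iv)^2\big).
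\]
Then $q_j=s\big(1-2\rho\cos(2\vartheta-\theta_j)+\rho^2\big)$, so each $q_j$ is a positive definite quadratic form. Put
\[
D=\prod_{j=1}^Nq_j,\qquad U=\frac{1-\rho^2}{2\pi}\sum_{j=1}^NX_j(u^2+v^2-s_0)\,\frac{D}{q_j}+\kappa D .
\]
These are polynomials of degrees at most $2N$ and $2N+4$. The system
\begin{equation}\label{eq-planar}
\begin{cases}\dot u=-vD+uU,\\ \dot v=uD+vU\end{cases}
\end{equation}
therefore has degree at most $2N+5\le12\ell+5$. It satisfies $\dot\vartheta=D$ and $\dot s=2sU$, so the origin is its only singular point.

With $x=s-s_0$ and $\theta=2\vartheta$ we get $dx/d\theta=sU/D$, which is \eqref{eq-abel}. Thus the first return map of \eqref{eq-planar} on the positive $u$-axis is $P\circ P$. Each fixed point found in Step 1 gives a periodic orbit around the origin with multiplier $(P')^2\ne1$, and different fixed points give different orbits.
\end{proof}

\subsection{Non-linear regularizations}

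We now place a given polynomial vector field inside the regularization stripe of \eqref{eq-center}.

\begin{proposition}\label{prop-regularization}
Let $(F,G)$ be a polynomial vector field of degree at most $n$ with $K$ hyperbolic limit cycles. Then $R_\varphi(2n+3)\ge K$ for every monotonic transition function $\varphi$.
\end{proposition}

\begin{proof}
For $\mu=(\mu_1,\mu_2)$, define
\begin{multline*}
\widetilde Z_\mu(\lambda,x,y)=\lambda^{2n+2}\,(y-1,\,-\lambda)\\
+(1-\lambda^2)\,\mu_1^n\Big(\mu_2F\Big(\frac{\lambda}{\mu_1},\frac{y}{\mu_1}\Big),\ G\Big(\frac{\lambda}{\mu_1},\frac{y}{\mu_1}\Big)\Big).
\end{multline*}
This is a continuous combination associated with \eqref{eq-center}. It is polynomial in all variables, and its degree in $(\lambda,x,y)$ is $2n+3$.

The function $\varphi$ is a diffeomorphism of $(-1,1)$. Let $\chi=\varphi'\circ\varphi^{-1}$, and take $\mu(\varepsilon)=(\varepsilon,\varepsilon/\chi(0))$. In the stripe $|x|<\varepsilon$ we use the coordinates $u=\varphi(x/\varepsilon)/\varepsilon$ and $v=y/\varepsilon$. After division by $\varepsilon^{n-1}$, the regularization $\widetilde Z^\varphi_{\varepsilon,\mu(\varepsilon)}$ becomes
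\[
\begin{cases}
\dot u=\dfrac{\chi(\varepsilon u)}{\chi(0)}(1-\varepsilon^2u^2)F(u,v)+\varepsilon^{n+1}\chi(\varepsilon u)\,u^{2n+2}(\varepsilon v-1),\\[2mm]
\dot v=(1-\varepsilon^2u^2)G(u,v)-\varepsilon^{n+3}u^{2n+3}.
\end{cases}
\]
As $\varepsilon\to0$, this system tends to $(F,G)$ in the $C^1$ sense on compact sets. Hence the $K$ hyperbolic limit cycles persist for every small $\varepsilon>0$.
\end{proof}

\subsection{Hyperbolic polycycles}

\begin{proposition}\label{prop-polycycle}
We have $E(\ell+4)\ge K$.
\end{proposition}

\begin{proof}
Put $k=\ell+3$.

\emph{Step 1: normalization of the chain.} For every $r>0$, the chain
\[
x\mapsto \frac{b^{1-r}}{r}\big((x+b)^r-b^r\big)
\]
contains one power map and tends to the identity on compact sets as $b\to\infty$. By composing $W$ with such chains, we may assume that $W$ contains exactly $k$ power maps and that their exponents satisfy $r_1\cdots r_k=1$. We merge consecutive affine maps and conjugate by the first one. These operations preserve the sign changes of $W-\id$. After replacing $J$ by its image, we have
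\begin{equation}\label{eq-normalized}
W=T_k\circ\dots\circ T_1,\qquad T_i(u)=a_iu^{r_i}+b_i,\quad a_i>0,
\end{equation}
and every $T_i$ receives positive arguments. The $K$ sign changes persist if the exponents in \eqref{eq-normalized} are slightly changed.

\emph{Step 2: an open set of families.} Take a convex polygon with vertices $p_1,\dots,p_k$, with indices modulo $k$. Near $p_i$, choose affine coordinates $(\xi,\eta)$ in which the polygon is the first quadrant and the side $[p_i,p_{i+1}]$ lies on the $\xi$-axis. There we take the saddle $\xi\partial_\xi-r_i\eta\partial_\eta$. A partition of unity extends these saddles to a smooth vector field that is tangent to the sides and, on each open side, is nonzero and points from $p_i$ to $p_{i+1}$. The boundary of the polygon is then a hyperbolic polycycle.

We add $\sum_{i=1}^{k+1}\mu_iY_i$ to this vector field. For $i\le k$, the term $Y_i$ is a constant vector field transversal to $[p_i,p_{i+1}]$, multiplied by a nonnegative bump function supported near the midpoint of that side. The term $Y_{k+1}$ is $\eta\partial_\eta$, multiplied by a bump function that equals $1$ near $p_1$.

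Let $\sigma_i$ be a transversal section to $[p_{i-1},p_i]$, close to $p_i$. On $\sigma_i$ we use a coordinate that vanishes on the stable separatrix of the $i$th saddle and is positive on the inner side. Let $\beta_i(\mu)$ be the coordinate of the point where the unstable separatrix of the $i$th saddle meets $\sigma_{i+1}$. Let $r_i(\mu)$ be the absolute value of the ratio of the stable to the unstable eigenvalue of that saddle, and put $R(\mu)=r_1(\mu)\cdots r_k(\mu)$. At $\mu=0$ the map
\[
\Omega(\mu)=\big(\beta_1(\mu),\dots,\beta_k(\mu),R(\mu)-1\big)
\]
vanishes. Its Jacobian matrix there is diagonal with nonzero diagonal entries: $\mu_i$ breaks only the $i$th connection, to first order and transversally, while $\mu_{k+1}$ changes $r_1$ and keeps all the sides invariant.

By the Implicit Function Theorem, every nearby $(k+1)$-parameter family has a parameter value $\mu_0$ at which $\Omega$ vanishes and is a local diffeomorphism. Moreover, the numbers $r_i(\mu_0)$ are close to $r_i$. Fix such a family. By the last sentence of Step 1, we may assume that $r_i=r_i(\mu_0)$ in \eqref{eq-normalized}.

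\emph{Step 3: rescaling.} By the asymptotics of the Dulac map of a family of hyperbolic saddles \cite{Mou}, the transition from $\sigma_i$ to $\sigma_{i+1}$ has the form
\[
\Delta_i(x,\mu)=\beta_i(\mu)+x^{r_i(\mu)}\big(\alpha_i+o(1)\big),\qquad (x,\mu)\to(0^+,\mu_0),
\]
with constants $\alpha_i>0$. For small $\lambda>0$, define
\[
\lambda_1=\lambda,\qquad \lambda_{i+1}=\frac{\alpha_i}{a_i}\,\lambda_i^{r_i(\mu)}\quad(i=1,\dots,k).
\]
Then $\log\lambda_{k+1}=R(\mu)\log\lambda+S(\mu)$, where $S$ is continuous and independent of $\lambda$. Consider the equation
\begin{equation}\label{eq-tuning}
\Omega(\mu)=\Big(b_1\lambda_2,\dots,b_k\lambda_{k+1},\,-\frac{S(\mu)}{\log\lambda}\Big).
\end{equation}
Its right hand side is continuous in $\mu$ and tends to $0$ as $\lambda\to0$, uniformly near $\mu_0$. Taking $\Omega$ as a coordinate and applying Brouwer's theorem, we find solutions $\mu=\mu(\lambda)$ of \eqref{eq-tuning} that tend to $\mu_0$ as $\lambda\to0$.

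For these parameter values we have $\lambda_{k+1}=\lambda$, and
\[
\frac{\Delta_i(\lambda_iu,\mu(\lambda))}{\lambda_{i+1}}=b_i+a_iu^{r_i(\mu(\lambda))}\big(1+o(1)\big)\longrightarrow T_i(u),
\]
uniformly on compact subsets of $(0,\infty)$. Therefore, in the variable $u=x/\lambda$, the first return map on $\sigma_1$ tends to $W$ uniformly on $J$. For small $\lambda$ it has at least $K$ fixed points. The corresponding periodic orbits tend to the polycycle as $\lambda\to0$. Since $k+1=\ell+4$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-simulation}}

We collect the three cases in one statement.

\begin{proposition}\label{prop-criterion}
If $f\in\V_\ell$ changes sign $K$ times, then $\N(37\ell)\ge K$.
\end{proposition}

\begin{proof}
Let $x_0<\dots<x_K$ be points where $f$ has alternating signs. Apply \eqref{eq-def-V} with $J=[x_0,x_K]$, $k=0$ and $\eta<\min_i|f(x_i)|$. We obtain a chain $W$ of length at most $\ell$ such that $W-\id$ changes sign $K$ times on $J$. Propositions \ref{prop-polynomial}, \ref{prop-regularization} and \ref{prop-polycycle} give
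\[
H(12\ell+5)\ge K,\qquad R_\varphi(24\ell+13)\ge K,\qquad E(\ell+4)\ge K.\qedhere
\]
\end{proof}

Now let $g$ and $f$ be as in Theorem \ref{thm-simulation}. The sign changes of $\operatorname{Re}f$ involve only finitely many values of $g$. By the definition of $L(g)$, we may therefore assume that $g$ itself has a formula of size at most $s$. By \textbf{(F1)}, it has a formula of depth $d\le C\log(2s)$. Proposition \ref{prop-formula} gives $\operatorname{Re}f\in\V_\ell$ with $\ell\le13\cdot16^d$, and $37\ell$ is bounded by a fixed power of $2s$. The inequality now follows from Proposition \ref{prop-criterion}. The last sentence of the theorem follows from Proposition \ref{prop-polynomial}. $\Box$

\section{Proof of Theorem \ref{thm-barrier}}\label{sec-barrier}

\subsection{The permanent}

For $j\geq1$, consider the truncated theta function
\[
\Theta_j(x)=\sum_{B=0}^{2^j-1}e^{-B^2}(-x)^B .
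\]

\begin{lemma}\label{lem-theta}
The function $\Theta_j$ changes sign $2^j-1$ times on $(0,\infty)$. It is the permanent of a matrix of order at most $Cj^2$ whose entries are monomials.
\end{lemma}

\begin{proof}
We have
\[
\Theta_j(e^{2t})=e^{t^2}\sum_{B=0}^{2^j-1}(-1)^Be^{-(B-t)^2}.
\]
Let $t\in\{0,\dots,2^j-1\}$. The term with $B=t$ in the last sum equals $(-1)^t$. The absolute values of the other terms add up to less than $2\sum_{i\ge1}e^{-i^2}<0.8$. So $\Theta_j(e^{2t})$ has the sign of $(-1)^t$, which proves the first statement.

For the second one, write $B=\sum_{i=0}^{j-1}2^ib_i$ with $b_i\in\{0,1\}$, and put $z_i=(-x)^{2^i}$. Then $e^{-B^2}(-x)^B=\Psi(z,b)$, where
\[
\Psi(z,b)=\prod_{i=0}^{j-1}\big(1+b_i(z_i-1)\big)\prod_{i,l=0}^{j-1}\Big(1+\big(e^{-2^{i+l}}-1\big)b_ib_l\Big).
\]
This is a formula of size $O(j^2)$ in the variables $z_i$ and $b_i$. By \textbf{(F3)}, the sum of $\Psi(z,b)$ over $b\in\{0,1\}^j$ is the permanent of a matrix of order $O(j^2)$. Its entries are constants or the monomials $z_i$.
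\end{proof}

Given a large $m$, choose $j\ge c\sqrt m$ such that the matrix in Lemma \ref{lem-theta} has order at most $m$. Adding an identity block, we may assume that the order is exactly $m$. Theorem \ref{thm-simulation}, applied to $g=\per_m$, gives
\[
\N\big((2L(\per_m))^C\big)\ge2^j-1 .
\]
After decreasing $c$, this is \eqref{eq-main}.

\textbf{Item (a).} Suppose that $L(\per_m)$ is polynomially bounded. By \eqref{eq-main}, there is an integer $b$ such that $\N(m^b)\ge2^{c\sqrt m}$ for all large $m$. Take $m=\lfloor n^{1/b}\rfloor$ and recall that $\N$ is nondecreasing. We get
\[
\liminf_{n\to\infty}\frac{\log\log\N(n)}{\log n}\ge\frac1{2b}>0 .
\]

\textbf{Item (b).} Suppose that $\per_m$ has circuits of polynomial size. Since its degree is $m$, \textbf{(F2)} and \eqref{eq-main} give a number $b>0$ such that $\N(n)\ge2^{c\sqrt m}$ whenever $m$ is large and $\log n\ge b^2(\log m)^2$. Taking $m=\lfloor\exp(\sqrt{\log n}/b)\rfloor$, we get
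\[
\liminf_{n\to\infty}\frac{\log\log\N(n)}{\sqrt{\log n}}\ge\frac1{2b}>0 .
\]

\subsection{The determinant}

\textbf{Item (c).} Take the graph in \textbf{(F4)}, and let $M\ge m^{c\log m}$ be the number of breakpoints. Choose one point inside each linear piece, say $t_0<\dots<t_M$. The shortest paths at different points $t_i$ have lengths with different slopes. After a small generic change of the numbers $b_e$, the shortest path $\gamma_i$ at $t_i$ is unique and its slope is unchanged. In particular, $\gamma_{i-1}\ne\gamma_i$.

Choose independent random signs $\sigma_e=\pm1$ on the edges, and put $\sigma(\gamma)=\prod_{e\in\gamma}\sigma_e$. For each $i$, the equality $\sigma(\gamma_{i-1})=-\sigma(\gamma_i)$ has probability $1/2$. So we can fix signs for which it holds for at least $M/2$ indices.

For $p>0$, let $A$ be the weighted adjacency matrix whose entry at the edge $e$ is the monomial $A_e=\sigma_e\exp(-pb_e)\,x^{-pa_e}$. Define
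\[
f(x)=\sum_\gamma\prod_{e\in\gamma}A_e ,
\]
where $\gamma$ runs over all paths from source to sink. At $x=\exp(t_i)$, the term of $\gamma$ is $\sigma(\gamma)\exp(-p\cdot\operatorname{length}\gamma)$. Hence, for large $p$, the sign of $f$ at this point is $\sigma(\gamma_i)$. It follows that $f$ changes sign at least $M/2$ times.

Since the graph is acyclic, $A$ is nilpotent and has zero diagonal. Thus $f$ is an entry of $(\mathrm{Id}-A)^{-1}=\sum_{i\geq 0}A^i$, and $\det(\mathrm{Id}-A)=1$. By Cramer's rule, $\pm f$ is a minor of $\mathrm{Id}-A$, and all entries of this matrix are monomials. Theorem \ref{thm-simulation} gives
\[
\N\big((2L(\textstyle\det_m))^C\big)\ge\frac12\,m^{c\log m}.
\]
If $L(\det_m)$ is polynomially bounded, then $\N(m^b)\ge\frac12m^{c\log m}$ for some integer $b$ and all large $m$. Hence $\liminf_{n\to\infty}\log\N(n)/(\log n)^2\ge c/b^2>0$. This completes the proof of Theorem \ref{thm-barrier}. $\Box$

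\section{Proof of Theorem \ref{thm-polycycle}}\label{sec-superlinear}

We construct a function $G$ such that composing with $G$ multiplies the number of oscillations by a larger factor than the length of the chain. Then we iterate.

\begin{lemma}\label{lem-seed}
There are a smooth function $G:\R\to\R$ and integers $M>q\ge2$ such that $G$ changes sign $M$ times, and $G\circ f\in\V_{q\ell}$ for all $\ell\geq1$ and all $f\in\V_\ell$.
\end{lemma}

\begin{proof}
Take $N$ segments as in \textbf{(F5)}. The $i$th one is the graph of $a_iy+b_i$ over an interval $[\alpha_i,\beta_i]$. There are points $y_0<\dots<y_{M'}$, with $M'\ge cN\alpha(N)$, which are different from all $\alpha_i$ and $\beta_i$ and have the following property. Over $y_j$ there is a unique lowest segment, with index $i(j)$, and $i(j-1)\ne i(j)$. Define
\[
g_i(y)=-(a_iy+b_i)-e^{p_1(y-\beta_i)}-e^{p_1(\alpha_i-y)}.
\]
As $p_1\to\infty$, the value $g_i(y_j)$ tends to $-(a_iy_j+b_i)$ if $y_j\in(\alpha_i,\beta_i)$, and to $-\infty$ otherwise. Fix $p_1$ so large that, for each $j$, the maximum of $g_i(y_j)$ over $i$ is attained only at $i=i(j)$.

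As in the proof of Theorem \ref{thm-barrier}(c), there are signs $\sigma_i=\pm1$ such that $\sigma_{i(j-1)}\ne\sigma_{i(j)}$ for at least $M'/2$ indices $j$. For large $p_2$, the function
\[
G(y)=\sum_{i=1}^N\sigma_i\,e^{p_2g_i(y)}
\]
has sign $\sigma_{i(j)}$ at $y_j$. So it changes sign $M$ times, with $M\ge\frac c2N\alpha(N)$.

Let $f\in\V_\ell$. An affine function of $f$ belongs to $\V_{\ell+1}$. By Lemma \ref{lem-exp}, its exponential belongs to $\V_{576\ell}$. Hence $p_2\,g_i\circ f\in\V_{1154\ell}$. A second application of Lemma \ref{lem-exp} shows that each term of $G\circ f$ belongs to $\V_{40000\ell}$. Therefore $G\circ f\in\V_{q\ell}$ with $q=40000N$. Since $\alpha(N)\to\infty$, we have $M>q$ when $N$ is large.
\end{proof}

Let $z_0<\dots<z_M$ be points where $G$ has alternating signs, and choose $\rho>\max_j|z_j|$. Multiplying $G$ by a constant, we may assume that $|G(z_j)|>\rho$ for all $j$. We say that a continuous function $f$ on $(0,\infty)$ \emph{sweeps $K$ times} if there are points $x_0<\dots<x_K$ at which $f$ is alternately larger than $\rho$ and smaller than $-\rho$.

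If $f$ sweeps $K$ times, then $G\circ f$ sweeps $KM$ times. Indeed, on each interval $[x_{i-1},x_i]$ the function $f$ takes the values $z_0,\dots,z_M$ successively, in this order or in the opposite one. The last of these values on one interval equals the first on the next. So each of the $K$ intervals contributes $M$ alternations of $G\circ f$.

The function $f_0(x)=x-\rho-1$ belongs to $\V_1$ and sweeps once. Put $f_{j+1}=G\circ f_j$. By induction, $f_j$ belongs to $\V_{q^j}$ and sweeps $M^j$ times. Proposition \ref{prop-criterion} gives
\[
E(37q^j)\ge M^j\qquad\text{for all }j\ge0.
\]
Since $E$ is nondecreasing, $E(n)\ge M^{-1}(n/37)^{\gamma}$ for $n\geq37$, where $\gamma=\log M/\log q>1$. Theorem \ref{thm-polycycle} follows with any $0<c<\gamma-1$. $\Box$

\end{document}
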